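\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lt}{\mathcal L}
\newcommand{\Rt}{\mathcal R}
\newcommand{\Pk}{\mathcal P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DontPrintSemicolon

\title{A $(2+\varepsilon)$-Approximation for Directed Feedback Vertex Set
in Digraphs of Bounded Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Directed Feedback Vertex Set} (\textsc{DFVS}), one has to make a
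vertex-weighted digraph acyclic by deleting vertices of minimum total weight.
The optimal approximation factor on tournaments is $2$, whereas every constant
factor is hard on general digraphs. The independence number $\alpha$
interpolates between these two classes. The best factor previously known for
fixed $\alpha$ was $2\alpha$, due to Gupta, Modak, Saurabh, and Seetharaman
[LATIN'24]; the trivial factor is $2\alpha+1$. We show that the factor need
not grow with $\alpha$ at all.

Our main result is a randomized polynomial-time $(2+\eps)$-approximation for
weighted \textsc{DFVS} on digraphs of independence number at most $\alpha$,
for every fixed $\alpha$ and every fixed $\eps>0$. Its running time is
$n^{\Oh(\alpha^2\log(2\alpha)/\eps)}$. We also give a deterministic algorithm
with factor exactly $2$ and running time $n^{\Oh(\alpha\log n)}$.

A constant factor below $2$ would give the same factor for \textsc{Vertex
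Cover}, already for $\alpha=1$. Under the hardness of that problem, the
approximation threshold of \textsc{DFVS} is therefore $2$ for every fixed
bound on the independence number.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A set of vertices that meets every directed cycle of a digraph $D$ is called a
\emph{feedback vertex set} (FVS) of $D$. Given $D$ and nonnegative vertex
weights $w$, the \textsc{Directed Feedback Vertex Set} (\textsc{DFVS}) problem
asks for an FVS of least weight. The problem is NP-hard~\cite{Karp72}. It can
be approximated within $\Oh(\log n\log\log n)$~\cite{Seymour95,ENSS98}. Every
constant factor is hard under the Unique Games Conjecture~\cite{GL16}, and is
NP-hard according to a recent preprint~\cite{OpenAI-DFVS}. Much work has
therefore gone into finding the digraph classes that allow a small constant
factor.

\paragraph{Tournaments and their relatives.}
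For tournaments, deterministic algorithms with factors $5/2$~\cite{CDZ01},
$7/3$~\cite{MVV16}, $9/4$~\cite{GM26}, and $2+\eps$~\cite{LW26} were found in
turn. Lokshtanov et al.~\cite{LMMPPS21} obtained factor $2$ with a randomized
algorithm. Modak~\cite{Modak26} carried this guarantee over to locally
semicomplete and quasi-transitive digraphs, and Modak and
Saurabh~\cite{MS26} recently made it deterministic for all three classes.
Speckenmeyer's reduction~\cite{Speckenmeyer89} shows that the problem on
tournaments is at least as hard to approximate as \textsc{Vertex Cover}. Thus
every constant factor below $2$ is hard under the Unique Games
Conjecture~\cite{KR08}, and is NP-hard according to the
preprint~\cite{OpenAI-VC}.

The extensions in~\cite{Modak26} rely on decomposition theorems, which reduce
the input to semicomplete pieces and exactly solvable ones. The most difficult
locally semicomplete inputs there have independence number at most
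$2$~\cite{BGGV97}. This raises the question of whether a bound on the
independence number is enough by itself.

\paragraph{Digraphs of bounded independence number.}
The \emph{independence number} $\alpha(D)$ is the largest size of a set of
pairwise nonadjacent vertices. Semicomplete digraphs are those with
$\alpha(D)=1$. Digraphs of bounded independence number were studied as a
generalization of tournaments by Fradkin and Seymour~\cite{FS15}, and later in
parameterized complexity~\cite{LLMSSZ20}. Already for $\alpha(D)=2$, the class
contains any two tournaments joined by an arbitrary set of arcs.

If $\alpha(D)\le\alpha$, then an induced directed cycle has at most
$2\alpha+1$ vertices, so local ratio gives factor $2\alpha+1$. Gupta, Modak,
Saurabh, and Seetharaman~\cite{GMSS24} obtained a randomized
$2\alpha$-approximation in time $n^{\Oh(\alpha^2)}$. As far as we know, this
has remained the best factor for every $\alpha\ge2$.

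\subsection*{Our Results}

All running times below omit a factor polynomial in the encoding length of the
weights.

\medskip
\noindent\textbf{1. A $(2+\eps)$-approximation for every fixed independence
number.}
Our main theorem removes the dependence on $\alpha$ from the approximation
factor.

\begin{thm}
\label{thm:main}
There is a randomized algorithm with the following guarantee. Its input is an
integer $\alpha\ge1$, a number $\eps\in(0,1]$, a digraph $D$ on $n\ge2$
vertices with $\alpha(D)\le\alpha$, and weights $w:V(D)\to\mathbb Q_{\ge0}$.
It runs in time $n^{\Oh(\alpha^2\log(2\alpha)/\eps)}$, its output $F$ is
always a feedback vertex set of $D$, and
\[
\Pr\bigl[w(F)\le(2+\eps)\OPT(D,w)\bigr]\ge\tfrac12 .
\]
\end{thm}

Taking the lightest output of $\lceil\log_2(1/\delta)\rceil$ independent runs
lowers the failure probability to $\delta$. Since every class
$\{D:\alpha(D)\le\alpha\}$ contains all tournaments, the hardness results above
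show that the constant $2$ cannot be lowered for any $\alpha$.

\medskip
\noindent\textbf{2. A deterministic $2$-approximation in quasi-polynomial
time.}
Both the $\eps$ and the randomness can be removed at the expense of the
running time.

\begin{thm}
\label{thm:quasi}
There is a deterministic algorithm that, given $\alpha\ge1$, a digraph $D$ on
$n\ge2$ vertices with $\alpha(D)\le\alpha$, and weights
$w:V(D)\to\mathbb Q_{\ge0}$, computes in time $n^{\Oh(\alpha\log n)}$ a
feedback vertex set $F$ with $w(F)\le2\OPT(D,w)$.
\end{thm}

For $\alpha\ge2$, we do not know whether factor exactly $2$ is attainable in
polynomial time, or whether Theorem~\ref{thm:main} can be derandomized. We
also leave open the question of~\cite{GMSS24} about running times of the form
$f(\alpha)n^{\Oh(1)}$.

\paragraph{Relation to earlier techniques.}
We follow the scheme of Lokshtanov et al.~\cite{LMMPPS21}, also used
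in~\cite{GMSS24}: guess a balanced cut of an optimal topological order, apply
local ratio, and recurse. The deletion of light vertices in
Section~\ref{sec:split} is theirs, as is the case $\alpha=1$ of
Theorem~\ref{thm:quasi}. Separating a guessed prefix of the optimal order from
a guessed suffix by a minimum cut also occurs in parameterized
approximation~\cite{LMRSZ21}. Our new ingredients are a procedure that turns a
packing of arbitrarily long paths into a local-ratio step of factor $2$
(Lemma~\ref{lem:charge}), and the repeated use of this procedure to pay for a
minimum cut (Lemma~\ref{lem:split}).

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:toolkit} proves
the elementary facts that we need. Section~\ref{sec:overview} outlines the
argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:quasi} in Section~\ref{sec:quasi}.

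\section{Preliminaries}
\label{sec:prelim}

Digraphs are finite and loopless, and may contain directed $2$-cycles. We
write $V=V(D)$. Two vertices are \emph{adjacent} if there is an arc between
them in either direction. The out- and in-neighborhoods of $v$ are $N^+(v)$
and $N^-(v)$. We put $N^\pm[v]=N^\pm(v)\cup\{v\}$,
$N[v]=N^+[v]\cup N^-[v]$, and $N^+[K]=\bigcup_{v\in K}N^+[v]$. Paths are
directed and simple, and may consist of one vertex. The \emph{interior}
vertices of a path $v_0v_1\cdots v_k$ are the $v_j$ with $0<j<k$. From now on,
every digraph has independence number at most $\alpha$. This property passes
to induced subdigraphs.

A \emph{weight function} is a nonnegative function $y$ on $V$. We write
$y(S)=\sum_{v\in S}y(v)$ and $\supp(y)=\{v:y(v)>0\}$, and compare weight
functions pointwise. The least weight of an FVS is $\OPT(D,w)$. After scaling,
the input weights are integers. All weight functions computed below are then
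integral and have polynomial encoding length.

We describe random choices with exact probabilities. Using fair coins and
bounded time, each outcome can be given at least half of its stated
probability. This affects only the constant in the exponent of
Theorem~\ref{thm:main}.

\paragraph{Reference solutions.}
Our analyses compare the output with a fixed FVS $X$, which the algorithm does
not know. The vertices outside $X$ are the \emph{survivors}. With $X$ we fix a
topological numbering $\pi:V\setminus X\to\{1,\ldots,|V\setminus X|\}$, so
that $\pi(u)<\pi(v)$ for every arc $uv$ of $D-X$.

\begin{definition}[Sides of a threshold]
A \emph{threshold} is a number $t\in\mathbb Z+\frac12$. Its left and right
sides are
\[
\Lt(t)=X\cup\{v\notin X:\pi(v)<t\},\qquad
\Rt(t)=X\cup\{v\notin X:\pi(v)>t\}.
\]
\end{definition}

Note that $X$ belongs to both sides. It will never matter on which side the
algorithm places a vertex of $X$.

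\begin{definition}[Dense weight function]
A weight function $y$ is \emph{$X$-dense} if $y(V)\le2y(X)$.
\end{definition}

A sum of $X$-dense functions is $X$-dense.

\paragraph{Path packings.}
A \emph{packing} $\Pk$ is a finite multiset of paths, each with a positive
\emph{value} $\varphi(P)$. The value of $\Pk$ is $\sum_{P\in\Pk}\varphi(P)$,
and its \emph{load} is the weight function
$v\mapsto\sum_{P\ni v}\varphi(P)$. An \emph{$R$--$L$ path} has its first
vertex in $R$ and its last vertex in $L$. An \emph{$R$--$L$ separator} is a
vertex set meeting every such path; it may intersect $R\cup L$. We use the
max-flow min-cut theorem in the following form.

\begin{lemma}[\cite{FF62}]
\label{lem:flow}
Given disjoint $R,L\subseteq V$ and an integral weight function $w$, one can
compute in polynomial time a minimum-weight $R$--$L$ separator $Z$ and a
packing of $R$--$L$ paths with integral values, load at most $w$, and total
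value $w(Z)$.
\end{lemma}

\section{Structural and Approximation Toolkit}
\label{sec:toolkit}

\subsection{Thresholds and Neighborhoods}

\begin{lemma}
\label{lem:sides}
Let $t$ be a threshold and let $q$ be a survivor.
\begin{enumerate}[label=(\alph*)]
\item Every $\Rt(t)$--$\Lt(t)$ path meets $X$.
\item If $\pi(q)>t$, then $N^+[q]\subseteq\Rt(t)$. If $\pi(q)<t$, then
$N^-[q]\subseteq\Lt(t)$.
\item If $\pi(q)>t$, then
$\Lt(t)\cup N^-(q)\subseteq\Lt\bigl(\pi(q)-\frac12\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold because $\pi$ increases along the arcs of $D-X$.
For (c), note also that $\pi(q)>t$ implies $\pi(q)-\frac12\ge t$.
\end{proof}

The bound on the independence number gives every threshold a short
description.

\begin{lemma}
\label{lem:kernel}
For every threshold $t$, there is a set $K$ of at most $\alpha$ vertices with
$N^+[K]\subseteq\Rt(t)$ and $V\setminus N^+[K]\subseteq\Lt(t)$.
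\end{lemma}

\begin{proof}
Start with $K=\emptyset$ and scan the survivors $v$ with $\pi(v)>t$ in
increasing order of $\pi$. Add $v$ to $K$ if it has no neighbor in $K$. The
resulting set is independent, so $|K|\le\alpha$. Every rejected vertex is
adjacent to an earlier vertex of $K$, and hence is its out-neighbor. This
proves the second inclusion. The first follows from Lemma~\ref{lem:sides}(b).
\end{proof}

We also need a weighted form of the degree bound used in~\cite{FS15,GMSS24}.

\begin{lemma}
\label{lem:degree}
Let $\sigma$ be a weight function and let $\theta>0$. The set
$B=\{v:\sigma(N^+[v])<\theta\}$ satisfies $\sigma(B)\le2\alpha\theta$. The
same holds with $N^-$ in place of $N^+$.
\end{lemma}

\begin{proof}
For every $B'\subseteq B$ with $\sigma(B')>0$, double counting gives
\[
\sum_{v\in B'}\sigma(v)\,\sigma(N^-[v]\cap B')
=\sum_{v\in B'}\sigma(v)\,\sigma(N^+[v]\cap B')<\theta\,\sigma(B').
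\]
Hence some $v\in B'$ has $\sigma(N[v]\cap B')<2\theta$. Starting from $B'=B$,
pick such a vertex and remove $N[v]$ from $B'$, until $\sigma(B')=0$. The
picked vertices are independent. There are thus at most $\alpha$ steps, each
removing weight less than $2\theta$. The statement for $N^-$ is symmetric.
\end{proof}

\subsection{Splits and Local Ratio}

Both algorithms divide their input in the following way.

\begin{definition}[Split]
A \emph{split} of $(D,w)$ is a tuple $(y,Z,A,B)$ such that $0\le y\le w$, the
possibly empty sets $Z,A,B$ partition $V$, and no arc goes from $B$ to $A$.
For $\eps\ge0$, the split is \emph{$\eps$-good for $X$} if $y$ is $X$-dense
and
\[
(w-y)(Z)\le\frac{\eps}{2}\,y(V).
\]
\end{definition}

\begin{lemma}
\label{lem:combine}
Let $(y,Z,A,B)$ be a split, put $w'=w-y$, and let $F_A$ and $F_B$ be feedback
vertex sets of $D[A]$ and $D[B]$. Then $F=Z\cup F_A\cup F_B$ is an FVS of $D$.
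If the split is $\eps$-good for $X$ and
\[
w'(F_A)\le(2+\eps)\,w'(X\cap A),\qquad w'(F_B)\le(2+\eps)\,w'(X\cap B),
\]
then $w(F)\le(2+\eps)\,w(X)$.
\end{lemma}

\begin{proof}
No arc goes from $B$ to $A$, so each cycle of $D-Z$ lies in $A$ or in $B$.
This gives feasibility. Under the additional assumptions,
\[
\begin{aligned}
w(F)&\le y(V)+w'(Z)+w'(F_A)+w'(F_B)\\
&\le(1+\eps/2)\,y(V)+(2+\eps)\,w'(X)\\
&\le(2+\eps)\bigl(y(X)+w'(X)\bigr)=(2+\eps)\,w(X).
\end{aligned}
\]
\end{proof}

The next lemma is the vertex cover algorithm of Bar-Yehuda and
Even~\cite{BE81}.

\begin{lemma}
\label{lem:vc}
Given weights $w$ and a set $E$ of arcs, one can compute in polynomial time a
weight function $y\le w$ and a set $Z$ meeting every arc of $E$ such that
$(w-y)(Z)=0$. Moreover, $y$ is $X$-dense whenever $X$ meets every arc of $E$.
\end{lemma}

\begin{proof}
Start with $y=0$. For each arc of $E$ in turn, increase $y$ at both ends by
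the smaller of the two values of $w-y$. Finally, let $Z=\{v:y(v)=w(v)\}$. If
$X$ meets every arc of $E$, then each increment is $X$-dense.
\end{proof}

\section{Technical Overview}
\label{sec:overview}

We want to split the digraph at the median threshold $t$ of an optimum
solution $X$ and recurse on both sides. By Lemma~\ref{lem:kernel}, the two
sides are described by at most $\alpha$ vertices. Every arc from the right
side to the left side meets $X$, so Lemma~\ref{lem:vc} removes all these arcs
at factor $2$. Trying all $n^{\Oh(\alpha)}$ descriptions gives
Theorem~\ref{thm:quasi}. The recursion has logarithmic depth, so to obtain
polynomial time we look for a split that succeeds with constant probability.

\paragraph{Labeling most of the weight.}
In a tournament, one random survivor determines the side of every other
vertex. For $\alpha\ge2$, it says nothing about its non-neighbors. Still,
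given any weight function $\sigma$, a constant number of random guesses label
all but a small fraction of $\sigma$, or else leave an unlabeled part that
lies mostly in $X$ (Lemma~\ref{lem:label}). With unit weights, this gives
large sets $L\subseteq\Lt(t)$ and $R\subseteq\Rt(t)$. However, all the
$R$--$L$ paths may pass through the few unlabeled vertices.

\paragraph{Paying for a minimum cut.}
We separate $R$ from $L$ by a minimum cut, which may be unrelated to $X$. If
this cut has weight $f$, there is a packing of $R$--$L$ paths of value $f$.
From the packing we extract an $X$-dense function of total weight at least
$f/2$, and subtract it from $w$. We repeat this $\Oh(1/\eps)$ times. The cut
weight never increases, so the last cut costs only an $\eps/2$ fraction of the
total weight subtracted (Lemma~\ref{lem:split}).

\paragraph{Charging long paths.}
The extraction is the main step (Lemma~\ref{lem:charge}). The paths can be
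arbitrarily long, and we cannot afford to label all their vertices. We label
only their second vertices. If the second vertex of a path is on the left, its
first arc meets $X$, and we charge the path to this arc. The second vertices
labeled as being on the right are dominated by a small set $K$ of sampled
survivors. We guess the earliest vertex $q$ of $K$ and \emph{move the
threshold} to just before $q$. Each remaining path has a subpath that crosses
the new threshold from right to left and whose interior avoids $N[q]$. The
next pivot comes from these interiors, so the pivots form an independent set.
After $\alpha$ rounds, no interior vertex is left.

\section{A \texorpdfstring{$(2+\eps)$}{(2+epsilon)}-Approximation in
Polynomial Time}
\label{sec:main}

We develop the three subroutines and then combine them. Throughout, $X$ and
$\pi$ are an arbitrary fixed reference solution and its numbering. Every call
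uses fresh random choices. The subroutines never receive $X$, $\pi$, or a
threshold as input.

\subsection{The Labeling Routine}
\label{sec:label}

For $\eta\in(0,1)$, put $m(\eta)=\lceil24\alpha\ln(1/\eta)\rceil$.

\begin{algorithm}[!htbp]
\caption{\textsc{Label}$(D,\sigma,\eta)$}
\label{alg:label}
\KwIn{A digraph $D$, a nonzero weight function $\sigma$, and $\eta\in(0,1)$}
\KwOut{A partition $(L,R,U)$ of $\supp(\sigma)$ and a set $K$}
$U\gets\supp(\sigma)$; $L,R,K\gets\emptyset$\;
\For{$j=1$ \KwTo $m(\eta)$}{
  \lIf{$\sigma(U)\le\eta\,\sigma(V)$}{\Return{$(L,R,U,K)$}}
  Choose one of the actions \textsf{stop}, \textsf{left}, \textsf{right}
  uniformly at random\;
  \lIf{the action is \textsf{stop}}{\Return{$(L,R,U,K)$}}
  Draw $q\in U$ with probability $\sigma(q)/\sigma(U)$\;
  \eIf{the action is \textsf{left}}{
    Move $N^-[q]\cap U$ from $U$ to $L$\;
  }{
    Move $N^+[q]\cap U$ from $U$ to $R$, and add $q$ to $K$\;
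  }
}
\Return{$(L,R,U,K)$}\;
\end{algorithm}

\begin{lemma}
\label{lem:label}
The output of Algorithm~\ref{alg:label} always satisfies
$K\subseteq R\subseteq N^+[K]$ and $|K|\le m(\eta)$. For every threshold $t$,
with probability at least $18^{-m(\eta)}$ all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $L\subseteq\Lt(t)$, $R\subseteq\Rt(t)$, and every $q\in K$ is a survivor
with $\pi(q)>t$;
\item if $\sigma(U)>\eta\,\sigma(V)$, then
$\sigma(U\cap X)\ge\frac23\sigma(U)$;
\item if $\sigma(X)\ge\frac23\sigma(V)$, then $U=\supp(\sigma)$.
\end{enumerate}
\end{lemma}

When (i)--(iii) hold, we say that the call \emph{succeeds for $t$}.

\begin{proof}
The first assertion is immediate from the algorithm. Consider an iteration in
which an action is chosen, so that $\sigma(U)>0$. We define what it means for
this iteration to be \emph{correct}.

If $\sigma(U\cap X)\ge\frac23\sigma(U)$, the iteration is correct when its
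action is \textsf{stop}. This has probability $1/3$.

Otherwise, the survivors in $U$ have weight more than $\sigma(U)/3$. Put
$\theta=\sigma(U)/(24\alpha)$. Call a survivor $q\in U$ \emph{useful} if both
$\sigma(N^+[q]\cap U)\ge\theta$ and $\sigma(N^-[q]\cap U)\ge\theta$. By
Lemma~\ref{lem:degree} applied in $D[U]$, each of these two inequalities fails
on a set of weight at most $\sigma(U)/12$. The useful vertices therefore have
weight at least $\sigma(U)/6$. The iteration is correct when it draws a useful
$q$ and its action is \textsf{left} if $\pi(q)<t$ and \textsf{right} if
$\pi(q)>t$. This has probability at least $1/18$.

These bounds hold conditionally on every history. Hence all iterations are
correct with probability at least $18^{-m(\eta)}$. Assume this event. Then (i)
follows from Lemma~\ref{lem:sides}(b). Under the hypothesis of (iii), the
first iteration stops, which gives (iii). For (ii), the claim is clear if the
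algorithm returns from inside the loop. Otherwise it has drawn $m(\eta)$
useful vertices, and so
\[
\sigma(U)\le\Bigl(1-\frac1{24\alpha}\Bigr)^{m(\eta)}\sigma(V)
\le\eta\,\sigma(V).\qedhere
\]
\end{proof}

\subsection{Charging a Path Packing}
\label{sec:charge}

Algorithm~\ref{alg:charge} builds a weight function $y$ while emptying a
packing $\Pk$. To \emph{charge} a path $P$ to a nonempty set
$S\subseteq V(P)$ means to add $\varphi(P)$ to $y(v)$ for every $v\in S$ and
to remove $P$ from $\Pk$. To \emph{discard} $P$ means to remove it without
changing $y$. A path that is replaced by a subpath keeps its value.

\begin{algorithm}[!htbp]
\caption{\textsc{Charge}$(D,\Pk)$}
\label{alg:charge}
\KwIn{A digraph $D$ and a packing $\Pk$}
\KwOut{A weight function $y$}
$y\gets0$; $\eta\gets1/(2\alpha)$\;
\For{$i=1$ \KwTo $\alpha$}{
  Charge every path with at most two vertices to its vertex set\;
  \lIf{$\Pk=\emptyset$}{\Return{$y$}}
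  Let $\sigma(v)$ be the total value of the paths whose second vertex is $v$\;
  $(L,R,U,K)\gets\textsc{Label}(D,\sigma,\eta)$\;
  Charge every path with second vertex in $L$ to its first two vertices\;
  \eIf{$\sigma(U)\le\eta\,\sigma(V)$}{
    Discard every path with second vertex in $U$\;
  }{
    Charge every path with second vertex in $U$ to its second vertex\;
  }
  \lIf{$\Pk=\emptyset$}{\Return{$y$}}
  Choose a pivot $q_i\in K$ uniformly at random\;
  \ForEach{path $P=v_0v_1\cdots v_k$ in $\Pk$}{
    Let $a$ be the largest index with $v_a\in N^+[K]$\;
    Let $b\ge a$ be the smallest index with $v_b\in N^-(q_i)$ or $b=k$\;
    Replace $P$ by $v_a\cdots v_b$\;
  }
}
Charge every remaining path to its vertex set\;
\Return{$y$}\;
\end{algorithm}

When a pivot is chosen, every remaining path has its second vertex in
$R\subseteq N^+[K]$. Thus $K\ne\emptyset$ and the index $a$ exists, so the
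algorithm is well defined. We first show that $\alpha$ rounds suffice,
whatever the random choices are.

\begin{lemma}
\label{lem:short}
Every path that remains after round $\alpha$ has at most two vertices.
\end{lemma}

\begin{proof}
Suppose that round $i$ replaces $v_0\cdots v_k$ by $v_a\cdots v_b$, and let
$a<j<b$. The choice of $a$ gives $v_j\notin N^+[K]$, and in particular
$v_j\notin N^+[q_i]$. The choice of $b$ gives $v_j\notin N^-(q_i)$. Moreover,
an interior vertex of a subpath is interior in the original path. By
induction, after round $i$ all interior vertices lie outside
$N[q_1]\cup\cdots\cup N[q_i]$.

The pivot $q_i$ lies in $K\subseteq\supp(\sigma)$. It is therefore the second
vertex of a path with at least three vertices, and so is an interior vertex at
the start of round $i$. Hence $q_1,\ldots,q_\alpha$ are distinct and pairwise
nonadjacent. An interior vertex remaining after round $\alpha$ would extend
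them to an independent set of size $\alpha+1$.
\end{proof}

\begin{lemma}
\label{lem:charge}
Let $\Pk$ be a packing of value $f$ and load at most $w$, and put
$m=m(1/(2\alpha))$. The output of Algorithm~\ref{alg:charge} always satisfies
$y\le w$ and $y(V)\ge f/2$. If $\Pk$ consists of $\Rt(t)$--$\Lt(t)$ paths for
some threshold $t$, then $y$ is $X$-dense with probability at least
$36^{-\alpha m}$.
\end{lemma}

\begin{proof}
Each original path is charged at most once, and to a subset of its vertices.
Thus $y$ is at most the original load. Each round discards value at most
$\eta f=f/(2\alpha)$, and every path that is not discarded is charged. Thus
$y(V)\ge f/2$.

For the last assertion, we maintain the following invariant between rounds:
\begin{quote}
$y$ is $X$-dense, and there is a threshold $t$ such that all current paths are
$\Rt(t)$--$\Lt(t)$ paths.
\end{quote}
It holds initially. Condition on any history for which it holds at the start
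of round $i$, and fix a corresponding $t$. With probability at least
$18^{-m}/m\ge36^{-m}$, the call to \textsc{Label} (if it is made) succeeds for
$t$, and the pivot $q_i$ (if it is chosen) minimizes $\pi$ on $K$. We show that
this event preserves the invariant.

First consider the three kinds of charges. A path with at most two vertices
meets $X$ by Lemma~\ref{lem:sides}(a), so charging it adds an $X$-dense
function. If a path $v_0v_1\cdots v_k$ has $v_1\in L$, then $v_0v_1$ is an
$\Rt(t)$--$\Lt(t)$ path, and the same argument applies. Finally, if the paths
with second vertex in $U$ are charged, their total contribution is the
restriction of $\sigma$ to $U$. In that case $\sigma(U)>\eta\,\sigma(V)$, so
this restriction is $X$-dense by Lemma~\ref{lem:label}(ii). Hence $y$ remains
$X$-dense.

If paths remain, put $t'=\pi(q_i)-\frac12$. Every vertex of $K$ is a survivor
numbered above $t'$. Lemma~\ref{lem:sides}(b) therefore gives
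$v_a\in N^+[K]\subseteq\Rt(t')$ for each new first vertex $v_a$. Each new last
vertex $v_b$ is an in-neighbor of $q_i$ or an old last vertex. As
$\pi(q_i)>t$, Lemma~\ref{lem:sides}(c) gives
$v_b\in N^-(q_i)\cup\Lt(t)\subseteq\Lt(t')$. The invariant thus holds with
$t'$.

With probability at least $36^{-\alpha m}$, every round that is executed
preserves the invariant. By Lemmas~\ref{lem:short} and~\ref{lem:sides}(a),
each path left after the loop then has at most two vertices and meets $X$. The
final charges are therefore $X$-dense as well.
\end{proof}

\subsection{Finding a Balanced Split}
\label{sec:split}

Put $r=\lceil4/\eps\rceil$ and
\[
\rho=18^{-m(1/12)}\cdot36^{-\alpha\, m(1/(2\alpha))\,r}.
\]
For $\eps\in(0,1]$, we have $\log(1/\rho)=\Oh(\alpha^2\log(2\alpha)/\eps)$.

\begin{algorithm}[!htbp]
\caption{\textsc{Split}$(D,w)$}
\label{alg:split}
\KwIn{A digraph $D$ on $n\ge9$ vertices and weights $w\ge0$}
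\KwOut{A split of $(D,w)$}
$(L,R,U,K)\gets\textsc{Label}(D,\mathbf 1,1/12)$, where $\mathbf 1$ gives
every vertex weight $1$\;
\If{$|U|>n/12$}{
  Let $Z$ consist of the $\lceil|U|/3\rceil$ lightest vertices of $U$ under
  $w$\;
  $\tau\gets\max_{v\in Z}w(v)$\;
  Set $y(v)\gets\min\{w(v),\tau\}$ for $v\in U$, and $y(v)\gets0$ otherwise\;
  \Return{$(y,Z,V\setminus Z,\emptyset)$}\;
}
\lIf{$\min\{|L|,|R|\}<n/36$}{\Return{$(0,V,\emptyset,\emptyset)$}}
$w_0\gets w$\;
\For{$i=1$ \KwTo $r$}{
  Compute a maximum-value packing $\Pk_i$ of $R$--$L$ paths with load at most
  $w_{i-1}$ (Lemma~\ref{lem:flow})\;
  $y_i\gets\textsc{Charge}(D,\Pk_i)$; $w_i\gets w_{i-1}-y_i$\;
}
Compute an $R$--$L$ separator $Z$ of minimum weight under $w_r$\;
Let $B$ be the set of vertices reachable from $R\setminus Z$ in $D-Z$\;
\Return{$(y_1+\cdots+y_r,\;Z,\;V\setminus(Z\cup B),\;B)$}\;
\end{algorithm}

\begin{lemma}
\label{lem:split}
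Algorithm~\ref{alg:split} always returns a split $(y,Z,A,B)$ with
$|A|,|B|\le35n/36$. With probability at least $\rho$, this split is
$\eps$-good for $X$.
\end{lemma}

\begin{proof}
The first return statement gives a split with $|Z|\ge|U|/3>n/36$, and the
second gives one with $A=B=\emptyset$. Consider the last. By
Lemma~\ref{lem:charge}, we have $0\le y_i\le w_{i-1}$ for all $i$, so
$0\le y\le w$. By the definition of $B$, no arc goes from $B$ to $A$, and
$A\cap R=\emptyset$. Since $Z$ is a separator, $B\cap L=\emptyset$. The size
bounds follow from $|L|,|R|\ge n/36$.

Let $s=|V\setminus X|$ and $t=\lfloor s/2\rfloor+\frac12$. With probability at
least $18^{-m(1/12)}$, the initial call to \textsc{Label} succeeds for $t$.
Condition on any such outcome.

\smallskip
\noindent\emph{Case 1: $|U|>n/12$.}
Lemma~\ref{lem:label}(ii) gives $|U\cap X|\ge2|U|/3$. Hence
$y(V\setminus X)\le\tau|U|/3$. At most $|Z|-1<|U|/3$ vertices of $U$ have
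weight below $\tau$. Thus $y$ equals $\tau$ on at least $|U|/3$ vertices of
$X$, and $y(X)\ge\tau|U|/3\ge y(V\setminus X)$. So $y$ is $X$-dense. As
$(w-y)(Z)=0$, the split is $\eps$-good.

\smallskip
\noindent\emph{Case 2: $|U|\le n/12$.}
Since $U\ne V$, Lemma~\ref{lem:label}(iii) gives $s>n/3$. There are thus more
than $n/6-1/2$ survivors on each side of $t$. By Lemma~\ref{lem:label}(i),
those before $t$ lie in $L\cup U$ and those after $t$ lie in $R\cup U$. Using
$n\ge9$, we get
\[
\min\{|L|,|R|\}\ge\frac n{12}-\frac12\ge\frac n{36},
\]
so the algorithm enters the loop. Every $\Pk_i$ consists of
$\Rt(t)$--$\Lt(t)$ paths. By Lemma~\ref{lem:charge}, applied conditionally on
the earlier iterations, all of $y_1,\ldots,y_r$ are $X$-dense with probability
at least $36^{-\alpha\,m(1/(2\alpha))\,r}$. Then so is their sum $y$.

It remains to bound the residual weight of $Z$. Let $f_i$ be the minimum
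weight of an $R$--$L$ separator under $w_i$. The weights only decrease, so
$f_0\ge f_1\ge\cdots\ge f_r$. The packing $\Pk_i$ has value $f_{i-1}$ by
Lemma~\ref{lem:flow}. Lemma~\ref{lem:charge} gives
$y_i(V)\ge f_{i-1}/2\ge f_r/2$, and consequently
\[
(w-y)(Z)=f_r\le\frac2r\,y(V)\le\frac\eps2\,y(V).
\]
Multiplying the probability bounds proves the lemma.
\end{proof}

\subsection{The Full Algorithm}
\label{sec:full}

The algorithm tries $\lceil4/\rho\rceil$ independent splits and solves both
parts of each recursively. The parameters $\alpha$ and $\eps$ are the same in
all calls.

\begin{algorithm}[!htbp]
\caption{\textsc{Approx-FVS}$(D,w)$}
\label{alg:main}
\KwIn{A digraph $D$ with $\alpha(D)\le\alpha$ and weights $w\ge0$}
\KwOut{A feedback vertex set of $D$}
\lIf{$|V|\le8$}{\Return{an optimum FVS, found by exhaustive search}}
\For{$j=1$ \KwTo $\lceil4/\rho\rceil$}{
  $(y,Z,A,B)\gets\textsc{Split}(D,w)$\;
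  $F_A\gets\textsc{Approx-FVS}(D[A],(w-y)|_A)$\;
  $F_B\gets\textsc{Approx-FVS}(D[B],(w-y)|_B)$\;
  $F_j\gets Z\cup F_A\cup F_B$\;
}
\Return{a set $F_j$ of minimum weight under $w$}\;
\end{algorithm}

\subsubsection{Correctness, Success Probability, and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that Algorithm~\ref{alg:main} always returns an
FVS, and that this FVS is $(2+\eps)$-approximate with probability at least
$1/2$. Both claims are clear for $n\le8$. For $n\ge9$, the recursive calls are
on smaller digraphs by Lemma~\ref{lem:split}, and every $F_j$ is feasible by
Lemma~\ref{lem:combine}.

Take an optimum FVS $X$ of $(D,w)$ as the reference solution, and consider one
iteration. Its split is $\eps$-good for $X$ with probability at least $\rho$.
Condition on such a split and put $w'=w-y$. The sets $X\cap A$ and $X\cap B$
are feedback vertex sets of $D[A]$ and $D[B]$. By the induction hypothesis and
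the independence of the two recursive calls, with probability at least $1/4$
we have both
\[
w'(F_A)\le(2+\eps)\,w'(X\cap A)\quad\text{and}\quad
w'(F_B)\le(2+\eps)\,w'(X\cap B).
\]
Lemma~\ref{lem:combine} then gives $w(F_j)\le(2+\eps)\OPT(D,w)$. The
iterations are independent, so they all fail with probability at most
$(1-\rho/4)^{\lceil4/\rho\rceil}\le e^{-1}<1/2$.

A call to \textsc{Split} takes time polynomial in $n$, $\alpha$, $1/\eps$, and
the encoding length of the weights. By Lemma~\ref{lem:split}, the recursion
has depth $\Oh(\log n)$ for all outcomes of the random choices. Each call
makes at most $2\lceil4/\rho\rceil$ recursive calls. The total running time is
therefore
\[
\bigl(2\lceil4/\rho\rceil\bigr)^{\Oh(\log n)}\cdot(n\alpha/\eps)^{\Oh(1)}
=n^{\Oh(\alpha^2\log(2\alpha)/\eps)}.\qedhere
\]
\end{proof}

\section{A Deterministic 2-Approximation in Quasi-Polynomial Time}
\label{sec:quasi}

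\subsection{The Algorithm}

Here we enumerate the descriptions provided by Lemma~\ref{lem:kernel}. The
resulting splits need not be balanced in the number of vertices, but one of
them is balanced in the number of survivors. We therefore control the
recursion with a depth parameter $h$.

\begin{algorithm}[!htbp]
\caption{\textsc{Enum-FVS}$(D,w,h)$}
\label{alg:quasi}
\KwIn{A digraph $D$ with $\alpha(D)\le\alpha$, weights $w\ge0$, and an integer
$h\ge0$}
\KwOut{A feedback vertex set of $D$}
\lIf{$V=\emptyset$}{\Return{$\emptyset$}}
\lIf{$h=0$}{\Return{$V\setminus\{v\}$ for a vertex $v$ of maximum weight}}
\ForEach{$K\subseteq V$ with $|K|\le\alpha$}{
  $R\gets N^+[K]$; $L\gets V\setminus R$\;
  Apply Lemma~\ref{lem:vc} to the arcs from $R$ to $L$, obtaining $y$ and $Z$\;
  $A\gets L\setminus Z$; $B\gets R\setminus Z$\;
  $F_A\gets\textsc{Enum-FVS}(D[A],(w-y)|_A,h-1)$\;
  $F_B\gets\textsc{Enum-FVS}(D[B],(w-y)|_B,h-1)$\;
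  $F_K\gets Z\cup F_A\cup F_B$\;
}
\Return{a set $F_K$ of minimum weight under $w$}\;
\end{algorithm}

\subsection{Correctness, Approximation Guarantee, and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
We prove by induction on $h$ that Algorithm~\ref{alg:quasi} returns an FVS
$F$, and that $w(F)\le2w(X)$ for every FVS $X$ with at most $2^h$ survivors.
This is trivial for $V=\emptyset$. For $h=0$, the output is a lightest set
among those that leave at most one vertex, and it is feasible because $D$ has
no loops.

Let $h\ge1$. For every $K$, the tuple $(y,Z,A,B)$ is a split, so $F_K$ is
feasible by Lemma~\ref{lem:combine}. Let $X$ be an FVS with $s\le2^h$
survivors. Put $t=\lfloor s/2\rfloor+\frac12$, and consider the set $K$ given
by Lemma~\ref{lem:kernel} for $t$. Then $R\subseteq\Rt(t)$ and
$L\subseteq\Lt(t)$. By Lemma~\ref{lem:sides}(a), every arc from $R$ to $L$
meets $X$. The split is thus $0$-good for $X$ by Lemma~\ref{lem:vc}. Each of
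$A$ and $B$ contains at most $\lceil s/2\rceil\le2^{h-1}$ survivors, so the
induction hypothesis applies to $X\cap A$ and $X\cap B$.
Lemma~\ref{lem:combine} with $\eps=0$ gives $w(F_K)\le2w(X)$.

With $h=\lceil\log_2n\rceil$, the guarantee covers every FVS, and in
particular an optimum one. Each call makes at most $2(n+1)^\alpha$ recursive
calls and does polynomial work for each. The running time is
$n^{\Oh(\alpha\log n)}$.
\end{proof}

\end{document}
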